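\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Asymptotically linear solutions in 1-d and 2-d]
{Asymptotically linear solutions in $L^2$ and $H^1$ of nonlinear Schr\"odinger and Hartree equations in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=L^2$ or $H^1$. We prove that every solution in $X$ of the linear Schr\"odinger equation is approached in $X$, as $t\to+\infty$, by a solution of the nonlinear equation in the following cases: the 2-d nonlinear Schr\"odinger equation (NLS) with $2<p<3$ and the 2-d Hartree equation with $1<\gamma<2$, both with either sign of the nonlinearity, and the 1-d defocusing NLS with $3<p<5$. These are the full short-range, mass-subcritical ranges. The statement was known in dimensions $n\geq3$ (Nakanishi) and, for the defocusing sign and $X=H^1$, in 2-d (Holmer--Tzirakis). In 2-d we also show that the solution is unique for a dense $G_\delta$ set of final states, and that the wave operator is continuous on this set. The 1-d proof rests on new correlation estimates for large $L^2$ solutions. The 1-d focusing case is left open.
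\end{abstract}

\maketitle

\section{Introduction}

We study the large-time behavior of solutions on $\R^n$ of
\begin{equation}\label{E:eq}
i\partial_tu+\Delta u=\lambda F(u),\qquad F(u)=V[u]u,\qquad \lambda\in\R\setminus\{0\},
\end{equation}
for two choices of potential:
$$V[u]=|u|^{p-1}\quad\text{(NLS)},\qquad V[u]=|x|^{-\gamma}\star|u|^2\quad\text{(Hartree, $\gamma<n$)}.$$
The equation is defocusing if $\lambda>0$ and focusing if $\lambda<0$. Set $\alpha=n(p-1)/2$ for NLS and $\alpha=\gamma$ for Hartree. In the mass-subcritical case $\alpha<2$, the Cauchy problem is globally well-posed in $L^2$ and in $H^1$ for both signs \cite{Ts,C}. The flow conserves $\|u(t)\|_{L^2}$, and $H^1$ solutions conserve the energy
$$\mathcal H(u)=\tfrac12\|\nabla u\|_{L^2}^2+\mathcal P(u),$$
where $\mathcal P(u)=\frac{\lambda}{p+1}\int|u|^{p+1}$ for NLS and $\mathcal P(u)=\frac\lambda4\int V[u]|u|^2$ for Hartree. Let $U(t)=e^{it\Delta}$ and let $X$ be $L^2$ or $H^1$.

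\medskip
\noindent\emph{Existence of wave operators}. Given $u_+\in X$, is there a solution $u\in C(\R;X)$ of \eqref{E:eq} such that
\begin{equation}\label{E:conv}
\lim_{t\to+\infty}\|u(t)-U(t)u_+\|_X=0\,?
\end{equation}
If so, is it unique, and does $u(0)$ depend continuously on $u_+$?
\medskip

In the long-range case $\alpha\leq1$ the answer is negative \cite{S,B,G}, so we assume $1<\alpha<2$. The problem is then supercritical with respect to scaling, and neither small data nor large times make it perturbative. Nakanishi \cite{N} nevertheless proved existence for NLS in dimensions $n\geq3$, for every $u_+\in X$, by a compactness argument. It uses the integrability in time of the dispersive decay $t^{-n/2}$. Holmer and Tzirakis \cite{HT} reached $n=2$, for NLS and Hartree, by adding an interaction Morawetz estimate. That estimate needs $\lambda>0$ and is not available for $L^2$ data, and their theorem is for $\lambda>0$ and $X=H^1$. They left open both the case $n=1$ and uniqueness.

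Later results restrict the final state. Murphy \cite{M} and Nakanishi--Yamamoto \cite{NY} proved existence and conditional uniqueness for almost every randomized $u_+\in L^2$, in the upper part of the range of $p$. For 3-d NLS in a range of exponents, Guo--Shen--Wu--Yang \cite{GSWY} showed that the problem is well-posed in weighted spaces down to the scaling-critical weight, and that uniform continuity fails below it.

Our main result removes the sign and regularity assumptions in 2-d, and settles the defocusing case in 1-d.

\begin{theorem}\label{T:main}
Consider \eqref{E:eq} in one of the following cases:
\begin{enumerate}
\item NLS with $n=1$, $3<p<5$ and $\lambda>0$;
\item NLS with $n=2$, $2<p<3$ and $\lambda$ of either sign;
\item Hartree with $n=2$, $1<\gamma<2$ and $\lambda$ of either sign.
\end{enumerate}
Let $X=L^2$ or $X=H^1$. Then for every $u_+\in X$ there is a solution $u\in C(\R;X)$ satisfying \eqref{E:conv}.
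\end{theorem}

For $u_+\in L^2$, let $\mathcal W(u_+)$ be the set of initial values $u(0)$ of all solutions satisfying \eqref{E:conv} with $X=L^2$. No rate of convergence or global space-time bound is imposed. Let $\mathcal U$ be the set of $u_+$ for which $\mathcal W(u_+)$ is a single point. On $\mathcal U$, the map $\mathcal W$ is the wave operator.

\begin{theorem}\label{T:wave}
In the setting of Theorem \ref{T:main}, each $\mathcal W(u_+)$ is compact in $L^2$, the set $\mathcal U\cap X$ is a $G_\delta$ subset of $X$, and $\mathcal W:\mathcal U\cap X\to X$ is continuous. If $n=2$, then $\mathcal U\cap X$ is dense in $X$.
\end{theorem}

One would like Theorem \ref{T:main} with no sign condition at all. We have not been able to treat the 1-d focusing NLS, which after \cite{N} and Theorem \ref{T:main} is the only short-range, mass-subcritical NLS for which existence is undecided. We also make no claim of uniqueness for every final state.

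The compactness scheme in \S\ref{S:Nak} is Nakanishi's. What it needs is a bound, uniform among solutions of bounded mass, on the variation of $\la u(t),U(t)\psi\ra$ for a test function $\psi$. In \cite{N,HT} this comes from estimating $\la F(u),U(t)\psi\ra$ in absolute value. In \S\ref{S:weak} we first cut the test function off from a small set, depending on $u$, on which mass concentrates at nearly the velocity $x/t$ of the free wave. The part removed is controlled by mass conservation alone. A cutoff in a fixed region plays a related role in the free channel wave operator of Liu--Soffer \cite{LS}.

In 2-d this argument needs no Morawetz estimate. In 1-d it needs correlation estimates at all frequency scales, which we prove in \S\ref{S:Mor}. They descend from the interaction Morawetz inequality of \cite{CKSTT}, in the 1-d form of Colliander--Grillakis--Tzirakis \cite{CGT} and Planchon--Vega \cite{PV}. We take from Ifrim--Tataru \cite{IT}, who treat small solutions of cubic equations, the idea of applying it to frequency-localized pieces of a solution and their translates. The induction on frequency is in the spirit of Dodson \cite{D}. The main new step is Lemma \ref{L:source}, which controls the localization errors for a nonpolynomial nonlinearity.

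\medskip
\noindent\textbf{Notation and local theory.} We write $f^h=f(\cdot+h)$ and $D=-i\nabla$. Fix a radial $\varphi\in C_c^\infty$ with $0\le\varphi\le1$, equal to $1$ on $|\xi|\leq1$ and supported in $|\xi|\leq2$. For dyadic $N\in2^{\mathbb Z}$ let $P_N=\varphi(D/N)$ and $w_N=P_Nw$. The spectrum of a function is the support of its spatial Fourier transform. Fix $0\le\chi\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$. Given a length $R$, put $\chi_j=\chi(x/R-j)$ for $j\in\mathbb Z^n$.

We will need the more general equation
\begin{equation}\label{E:w}
i\partial_tw+\Delta w=\kappa(t)F(w),\qquad \|w(t)\|_{L^2}\leq M,
\end{equation}
where $\kappa$ is measurable with values between $\lambda$ and $2\lambda$, and $M\ge1$. Implicit constants may depend on $M,\lambda,p,\gamma$. A solution always belongs to $C_tL^2_x$ and to $L^q_{t,\rm loc}L^r_x$ for all admissible pairs, that is, $\frac2q+\frac nr=\frac n2$ and $2<q\le\infty$. The $L^2$ theory of \cite{Ts} and \cite[Chapter 4]{C} is a contraction argument which is unaffected by $\kappa$. For $n\le2$ it gives the following, on any interval $J\ni t_0$ of length at most $1$ and for some $q_0>1$:
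\begin{gather}
\|w\|_{L^q_JL^r_x}+\|F(w)\|_{L^{q_0}_JL^2_x}\lesssim1,\label{E:loc}\\
\|w-\tilde w\|_{L^q_JL^r_x}\lesssim\|w(t_0)-\tilde w(t_0)\|_{L^2}\quad\text{for two solutions }w,\tilde w.\label{E:lip}
\end{gather}
For the bound on $F(w)$, use the admissible pair $(2p/\alpha,2p)$ for NLS. For Hartree, use $\|V[w]\|_{L^\infty}\lesssim\|w\|_{L^2}^2+\|w\|_{L^r}^2$ with $r$ large. By Duhamel's formula, $w$ is on $J$ a superposition of time-truncated free waves whose $L^2$ norms have total $O(1)$. Hence, by Minkowski's inequality, linear and bilinear space-time estimates for free waves hold for $w$ on $J$. We call this \emph{transference}.

\section{Global decay estimates}\label{S:Mor}

In this section $n=1$, $3<p<5$, $\lambda>0$, and $\beta=p-3\in(0,2)$. Let $\eta>0$ be small in terms of $p$, and let $T$ be large in terms of $\eta,M,\lambda,p$. Let $\Lambda$ be the dyadic number in $[T^\eta,2T^\eta)$. We consider a solution $w$ of \eqref{E:w} on an interval $I$ of length $\tau\in[T^{1/4},T]$, and $\iint$ denotes integration over $I\times\R$. For $\Omega\subset\R$ define
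$$\cM_N(\Omega)=\sup_{h\in\R}\int_I\int_{\Omega\cap(\Omega-h)}|\partial_x(w_N^h\overline{w_N})|^2\,dx\,dt+\int_I\int_\Omega|w_N|^{p+3}\,dx\,dt.$$

\begin{theorem}[Correlation estimate for $L^2$ solutions]\label{T:high}
For all dyadic $N$, we have $\cM_N(\R)\lesssim\max(N,\Lambda)$.
\end{theorem}

\begin{theorem}[Correlation estimate at low frequencies]\label{T:low}
Suppose that $|w_\Lambda|\leq\Lambda^{-4/\beta}$ on $I\times\R$. Let $N_*\leq1$ be dyadic with $N_*^2\tau\geq\Lambda$. There is a family of intervals, empty if $N_*=1$, each of length at least $N_*\tau$ and of total length $O(\tau\Lambda^{-1}\log T)$, such that the complement $\Omega$ of their union satisfies
$$\|w_N\|_{L^\infty(I\times\Omega)}\lesssim\Lambda^{1/2}N,\qquad\cM_N(\Omega)\lesssim\Lambda N^2\qquad\text{for all dyadic }N\geq N_*.$$
\end{theorem}

Both theorems follow from an estimate for $\cM_N$ in terms of the $\cM_L$ with $L\ge64N$. The three lemmas below share the following setting. Fix a dyadic $N$ with $N^2\tau\geq\Lambda$, and put $R=N\tau$. Fix $\Omega\subset\R$ and let
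$$\Omega[r]=\{x:[x-rR,x+rR]\subset\Omega\}.$$
We assume that for each dyadic $L\geq64N$ there are numbers $A_L,E_L\geq T^{-2}$ with
\begin{equation}\label{E:H}
\|w_L\|_{L^\infty(I\times\Omega)}\leq A_L,\qquad\cM_L(\Omega)\leq E_L,
\end{equation}
and that for $L\geq\Lambda$ these bounds hold with $\R$ in place of $\Omega$. The constants in the lemmas do not depend on $\Omega$, $A_L$ or $E_L$.

Each multiplier used below is of the form $\psi(D/L')$, where $L'\geq N$ and $\psi$ belongs to a fixed finite subset of $C_c^\infty$. It is thus an average of translations,
$$\psi(D/L')f=\int k(h)f^h\,dh,\qquad|k(h)|\lesssim_KL'(1+L'|h|)^{-K}.$$
Since $L'R\geq T^\eta$, the range $|h|>R$ has weight $O(T^{-K})$ for every $K$. When we apply \eqref{E:H} with $L<\Lambda$, all frequencies involved are $O(\Lambda)$, so Bernstein's inequality bounds every integral by a fixed power of $T$. Translations by more than $R$ then contribute $O(T^{-100})$. This is smaller than the stated errors, and we discard it. When we apply \eqref{E:H} with $L\geq\Lambda$, there is no need to discard anything.

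In particular, let $f_1,f_2$ be translates of $w_L$, or of functions $\psi(D/L')w$ with spectrum in $[-L,L]$. The latter are averages of translates of $w_L$, so Minkowski's inequality gives
\begin{equation}\label{E:avg}
|f_1|\lesssim A_L,\qquad\|f_1\|_{L^{p+3}_{t,x}}^{p+3}+\|\partial_x(f_1\bar f_2)\|_{L^2_{t,x}}^2\lesssim E_L
\end{equation}
on any region where the untranslated functions are evaluated in $\Omega[1]$. The margins chosen below ensure this condition. Since $w_N\in W^{1,1}(I;H^k)$ for every $k$, the computations that follow need no further regularization.

\begin{lemma}[High frequencies]\label{L:hf}
Let $|a|\lesssim1$ and $\supp a\subset I\times\Omega[10]$. Let $\psi_1,\psi_2$ be smooth and supported in $[-2,2]$, and let $f=\psi_1(D/N)w$. For $L\geq64N$ put $F_L=F(w_{2L})-F(w_L)$. Then
\begin{align}
\Big|\iint a\bar f\,\psi_2(D/N)F_L\Big|&\lesssim L^{-2}A_{4L}^\beta E_{4L},\label{E:hf1}\\
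\Big|\iint a\,P_NF_L\Big|&\lesssim L^{-1}E_{4L}^{1/2}\big(1+\|w_{4L}\|_{L^{2p-4}(I\times\R)}^{p-2}\big).\label{E:hf2}
\end{align}
\end{lemma}

\begin{proof}
Put $Z=w_{2L}-w_L$, $Y=w_L+sZ$, $Y_0=w_{L/4}$ and $Y_1=Y-Y_0$. Write $\Gamma[g]=|Y|^\beta Y\bar g$. Then
\begin{equation}\label{E:FL}
F_L=\int_0^1\Big(\tfrac{p+1}2Z\,\Gamma[Y]+\tfrac{p-1}2Y_1\Gamma[Z]+\tfrac{p-1}2Y_0\bar Z\,|Y|^\beta Y\Big)\,ds.
\end{equation}
We claim that, almost everywhere,
\begin{equation}\label{E:Gamma}
|\partial_x\Gamma[g]|\lesssim|Y|^\beta\big(|\partial_x(Y\bar g)|+|\partial_x|Y|^2|+|\partial_x|g|^2|\big).
\end{equation}
By the product rule it suffices to bound $|g|\,|\partial_x|Y||$ by the sum in parentheses. This is clear where $|g|\leq|Y|$. Elsewhere, use $|g|\,\partial_x|Y|=\partial_x|Y\bar g|-|Y|\,\partial_x|g|$.

In \eqref{E:hf1}, the function multiplying $a$ has spectrum in $[-4N,4N]$, so we may replace $a$ by $\tilde a=P_{4N}a$. Write $\psi_2(D/N)$ as an average of translations and move them onto $\tilde a$ and $f$, whose names we keep. By \eqref{E:FL} we must bound $\iint\tilde a\,\Xi\,\Gamma$, where $(\Xi,\Gamma)$ is one of
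$$(\bar fZ,\Gamma[Y]),\qquad(\bar fY_1,\Gamma[Z]),\qquad(Y_0\bar Z,\Gamma[f]).$$
In each case both $\Xi$ and $\tilde a\Xi$ have spectrum in $L/16\leq|\xi|\leq5L$. On this set, $\partial_x^{-1}$ is $L^{-1}$ times an average of translations. Now
$$\iint\tilde a\,\Xi\,\Gamma=-\iint\partial_x^{-1}\big(\tilde a\,\partial_x^{-1}\Xi_x\big)\,\Gamma_x,$$
and \eqref{E:hf1} follows from Cauchy--Schwarz, \eqref{E:Gamma}, and \eqref{E:avg} at frequency $4L$.

For \eqref{E:hf2}, move $P_N$ onto $a$. The functions $(P_Na)Z$ and $(P_Na)Y_1$ have spectrum in the same set. In the first two terms of \eqref{E:FL} we therefore integrate by parts once, gaining $L^{-1}$, and apply \eqref{E:Gamma}. In the third we write $Y_0\bar Z=\partial_x^{-1}\partial_x(Y_0\bar Z)$. In each case the integrand is bounded by $L^{-1}$ times an average of products of a factor $|\partial_x(f_1\bar f_2)|$ and a factor of degree $1+\beta=p-2$ in averages of translates of $w_{4L}$. Cauchy--Schwarz gives \eqref{E:hf2}.
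\end{proof}

For the next two lemmas, let $\cL_L=\log(T+L)$ and
$$W=w_{64N},\quad V=|W|^{p-1},\quad A=A_{64N},\quad E=E_{64N},\quad\cL=\cL_{64N},\quad c_p=\tfrac{p-1}{p+1}.$$
Define
$$\cF=1+\sum_{L\geq64N}\cL_L^2A_L^\beta\frac{E_L}{L^2},\qquad\delta=\frac{\cL^2A^{(p-1)/2}}N,$$
and assume that $\delta\leq1$.

Let $\psi_1,\psi_2$ be real, smooth and supported in $[-2,2]$. Put $f_i=\psi_i(D/N)w$ and $g_i=\psi_i'(D/N)w$. The nonlinearity contributes $\kappa\,\cN$ to $\partial_t(\bar f_1f_2)$, where
$$\cN=\cN[\psi_1,\psi_2]=-i\bar f_1\,\psi_2(D/N)F(w)+if_2\,\overline{\psi_1(D/N)F(w)}.$$
The next lemma says that $\cN$ is the derivative of a pressure, up to an error controlled by the correlation bounds.

\begin{lemma}[Source terms]\label{L:source}
Let $a$ be supported in $I\times\Omega[10]$ and satisfy
$$|a|\lesssim1,\qquad|a_x|\lesssim\min(N,\,R^{-1}+\nu\Theta),$$
where $\nu\geq0$ is a constant, $\Theta\geq0$ and $\iint\Theta^{(p+3)/2}\lesssim E$. Then
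$$\iint a\,\cN=\frac{c_p}N\iint a_xV(\bar f_1g_2+\bar g_1f_2)+O\Big(\cF+\frac{\nu\delta E}N\Big).$$
\end{lemma}

\begin{proof}
We have $F(w)=F(W)+\sum_{L\geq64N}F_L$ in $L^1_IL^2_x$. By \eqref{E:hf1}, replacing $F(w)$ by $F(W)=VW$ costs $O(\cF)$. Let $k_i$ be the kernel of $\psi_i(D/N)$, so that
$$\int k_i(h)W^h\,dh=f_i,\qquad\int ih\,k_i(h)W^h\,dh=N^{-1}g_i.$$
After the replacement, $\cN$ becomes
$$-i\int_{\R^2}\overline{k_1(h_1)}k_2(h_2)\,Q\,(V^{h_2}-V^{h_1})\,dh_1dh_2,\qquad Q=\overline{W^{h_1}}W^{h_2}.$$
Put
$$\cE=A^\beta E+A^{p-2}E^{1/2}(N^2\tau)^{-1/2}+\nu A^{(p-1)/2}E.$$
Since $p-2=\frac\beta2+\frac{p-1}2$, we have $\cL^2N^{-2}\cE\lesssim\cF+\delta\cF^{1/2}+\nu\delta E/N$. It therefore suffices to prove, with $h=h_2-h_1$ and $H=|h_1|+|h_2|$, that
\begin{equation}\label{E:core}
\iint aQ(V^{h_2}-V^{h_1})=-c_ph\iint a_xVQ+O(HN+H^2\cL^2\cE).
\end{equation}

\emph{Step 1: reduction to a single integral.} For $|s|\le H$, H\"older's inequality, the mass bound and \eqref{E:H} give
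\begin{equation}\label{E:axV}
\|(|a_x|+R^{-1})V^s\|_{L^2(\supp a)}\lesssim R^{-1}A^{p-2}\tau^{1/2}+\nu A^{(p-1)/2}E^{1/2}\leq E^{-1/2}\cE.
\end{equation}
Also $|V_x|\lesssim|W|^\beta|\partial_x|W|^2|$ and $|Q||W^s|^\beta\leq V^{h_1}+V^{h_2}+V^s$. Hence
\begin{equation}\label{E:shift}
\iint(|aQ_x|+|a_xQ|)\,|V_x^s|\lesssim\cE.
\end{equation}
Writing $V^{h_2}-V^{h_1}=\int_{h_1}^{h_2}V^s_x\,ds$ and integrating by parts, we find
$$\iint aQ(V^{h_2}-V^{h_1})=h\iint aQV_x^{h_1}-\int_{h_1}^{h_2}\iint(aQ)_x(V^s-V^{h_1})\,ds.$$
By \eqref{E:shift} the last term is $O(H^2\cE)$, and so is $h\iint a_xQ(V^{h_1}-V)$. Set
$$\rho=|W^{h_1}|^2,\qquad\sigma=W^{h_2}/W^{h_1},\qquad\Pi=c_p\rho^{(p+1)/2},$$
with $\sigma=0$ where $\rho=0$. Then $aQV_x^{h_1}+c_pa_xQV^{h_1}=\sigma\,\partial_x(a\Pi)$. So \eqref{E:core} reduces to
\begin{equation}\label{E:sigma}
\Big|\iint\sigma\,\partial_x(a\Pi)\Big|\lesssim N+|h|\cL^2\cE.
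\end{equation}

\emph{Step 2: decomposition by the size of $\rho$.} Write $\Pi=\Pi_0+\sum_\ell\Pi_\ell$, where
$$\Pi_0=\varphi(\tau\rho)\Pi,\qquad\Pi_\ell=\big(\varphi(\rho/\ell)-\varphi(2\rho/\ell)\big)\Pi,\qquad\ell=\tfrac2\tau,\tfrac4\tau,\dots$$
Bernstein's inequality gives $\rho\lesssim N$ and $|\rho_x|\lesssim N^2$, so $O(\cL)$ levels $\ell$ occur. Since $p>3$,
$$|\sigma\,\partial_x(a\Pi_0)|\lesssim\tau^{-1}|W^{h_2}|\big(|W_x^{h_1}|+N|W^{h_1}|\big),$$
and this has integral $O(N)$.

Fix $\ell$ and $t$. For $j\in\mathbb Z$, let $\cI$ range over those components of $\{|x-jR|<2R,\ \rho>\ell/4\}$ on which $a\chi_j\Pi_\ell\not\equiv0$. Each $\cI$ contains a point where $\rho\ge\ell/2$ and $|x-jR|<R$. Hence $d\leq|\cI|\leq4R$, where $d$ is a small multiple of $(N^2\tau)^{-1}$. The function $a\chi_j\Pi_\ell$ vanishes at the ends of $\cI$. With $\sigma_\cI$ the mean of $\sigma$ over $\cI$, it follows that
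\begin{equation}\label{E:mean}
\int\sigma\,\partial_x(a\Pi_\ell)\,dx=\sum_{j,\cI}\int_\cI(\sigma-\sigma_\cI)\,\partial_x(a\chi_j\Pi_\ell)\,dx.
\end{equation}

\emph{Step 3: the oscillation of $\sigma$.} Let $B_z=\partial_x(W^{h_1+z}\overline{W^{h_1}})$. For $x,y\in\cI$,
\begin{equation}\label{E:twopoint}
\sigma(x)\overline{\sigma(y)}-1=\frac1{W^{h_1}(x)\overline{W^{h_1}(y)}}\int_0^hB_{x-y}(y+s)\,ds.
\end{equation}
For complex numbers $z_1,z_2$ one has $|z_1-z_2|\leq3e$, where
$$e=|z_1\bar z_2-1|+||z_1|^2-1|+||z_2|^2-1|.$$
Indeed, $|z_1-z_2||z_2|\leq e$, which suffices if $|z_2|\geq\frac12$. Otherwise $e\geq\frac34$, and we use $|z_1|\leq1+e$. Applying \eqref{E:twopoint} at $(x,y)$, $(x,x)$ and $(y,y)$, we obtain
$$|\sigma(x)-\sigma(y)|\lesssim\frac1\ell\int_{[0,h]}\big(|B_{x-y}(y+s)|+|B_0(x+s)|+|B_0(y+s)|\big)\,ds,$$
where $[0,h]$ is the segment between $0$ and $h$. Square this, integrate in $x\in\cI$, and average in $y\in\cI$. As $|\cI|^{-1}\leq2(|x-y|+d)^{-1}$, the result is
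$$\int_\cI|\sigma-\sigma_\cI|^2\lesssim\frac{|h|}{\ell^2}\int_{[0,h]}\int_\cI\Big(|B_0(y+s)|^2+\int_{|z|\leq4R}\frac{|B_z(y+s)|^2}{|z|+d}\,dz\Big)dy\,ds.$$
The intervals $\cI$ have bounded overlap, and $\log(R/d)\lesssim\cL$. So \eqref{E:H} yields
$$\int_I\sum_{j,\cI}\int_\cI|\sigma-\sigma_\cI|^2\,dx\,dt\lesssim h^2\ell^{-2}\cL E.$$
On the other hand, on $\supp a$,
$$|\partial_x(a\chi_j\Pi_\ell)|\lesssim\ell\big(A^\beta|B_0|+(|a_x|+R^{-1})V^{h_1}\big),$$
and by \eqref{E:axV} the right side has norm $O(\ell E^{-1/2}\cE)$ in $L^2(\supp a)$. By Cauchy--Schwarz, the time integral of \eqref{E:mean} is $O(|h|\cL^{1/2}\cE)$. Summing over $\ell$ proves \eqref{E:sigma}.
\end{proof}

\begin{lemma}[Inductive step]\label{L:step}
Let $v=w_N$.
\begin{enumerate}
\item We have $\displaystyle\sum_{j:\ jR\in\Omega[11]}\ \sup_{t\in I}\int\chi_j|v|^2\,dx\lesssim\cF$.
\item Let $\Omega'\subset\Omega[20]$ and $\mu\geq T^{-2}$. Suppose that $\int_{|y-x|\leq5R}|v(t,y)|^2dy\leq\mu$ for all $(t,x)\in I\times\Omega'$. Then $|v|\lesssim(N\mu)^{1/2}$ on $I\times\Omega'$, and
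$$\cM_N(\Omega')\lesssim N\mu\cF+\delta E.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\rho=|v|^2$, $\cJ=\Im(\bar vv_x)$ and $S=2|v_x|^2-\frac12\rho_{xx}$. The local mass and momentum laws are
\begin{equation}\label{E:laws}
\rho_t+2\cJ_x=\kappa\,\cN[\varphi,\varphi],\qquad\cJ_t+S_x=\kappa N\Re\cN[\varphi,\xi\varphi].
\end{equation}
Moreover $\|\cJ\|_{L^1_x}\lesssim N$ and $\|S\|_{L^1_x}\lesssim N^2$. When applying Lemma \ref{L:source} we absorb $\kappa$ into the weight.

(1) Let $m_j=\int\chi_j\rho$ and $a=\sum_j\operatorname{sgn}(m_j'(t))\chi_j$, summed over the indicated $j$. Then $|a_x|\lesssim R^{-1}$. By \eqref{E:laws} and Lemma \ref{L:source} with $\nu=0$,
$$\sum_j\int_I|m_j'|\,dt=\iint a\rho_t\lesssim\frac{\tau N}R+\frac{\tau A^{p-1}}{NR}+\cF\lesssim\cF.$$
This proves (1), since $\sum_jm_j\leq M^2$ at any one time.

(2) Fix $h\in\R$. Let $v_1=v$ and $v_2=v^h$, with densities $\rho_i,\cJ_i,S_i$. Choose $0\le\omega\le1$, equal to $1$ on $\Omega'\cap(\Omega'-h)$ and supported within distance $R$ of that set, with $|\omega^{(k)}|\lesssim R^{-k}$. Since $v=P_{2N}v$, for $x\in\supp\omega$ we have
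$$|v_i|+N^{-1}|\partial_xv_i|\lesssim(N\mu)^{1/2},\qquad\int_{|y-x|\leq R}(\rho_i+N^{-1}|\cJ_i|)\,dy\lesssim\mu.$$
The case $h=0$ gives the pointwise bound in (2).

Let $k$ be odd, supported in $[-1,1]$, smooth away from $0$, and equal to $\frac12\operatorname{sgn}$ near $0$. Put $K(x,y)=\omega(x)\omega(y)k((x-y)/R)$ and
$$a_i(x)=\int K(x,y)\rho_i(y)\,dy,\qquad b_i(x)=\int K(x,y)\cJ_i(y)\,dy.$$
These functions vanish outside $\supp\omega$, and
\begin{equation}\label{E:weights}
\begin{aligned}
|a_i|&\lesssim\mu,&\partial_xa_i&=\omega^2\rho_i+O(\mu/R),\\
|b_i|&\lesssim N\mu,&\partial_xb_i&=\omega^2\cJ_i+O(N\mu/R).
\end{aligned}
\end{equation}
The Morawetz action $\mathcal A(t)=\int(a_2\cJ_1+a_1\cJ_2)\,dx$ is $O(N\mu)$. As $K$ is antisymmetric,
\begin{equation}\label{E:action}
\mathcal A'=\int(a_2\partial_t\cJ_1-b_2\partial_t\rho_1)\,dx+\int(a_1\partial_t\cJ_2-b_1\partial_t\rho_2)\,dx.
\end{equation}

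We insert \eqref{E:laws} and integrate over $I$. By \eqref{E:weights}, the linear terms give
$$\iint\omega^2(\rho_2S_1+\rho_1S_2-4\cJ_1\cJ_2)+O(N\mu).$$
A direct calculation shows that
$$\rho_2S_1+\rho_1S_2-4\cJ_1\cJ_2=2|\partial_x(v_1\bar v_2)|^2-\tfrac12\partial_x^2(\rho_1\rho_2).$$
After two integrations by parts, the last term contributes $O(\tau R^{-2}N\mu)=O(N\mu)$.

For the nonlinear terms in the first integral of \eqref{E:action}, apply Lemma \ref{L:source} to the weights $\kappa a_2/\mu$ and $\kappa b_2/(N\mu)$. Here $\nu=1/\mu$ and $\Theta=\omega^2(\rho_2+N^{-1}|\cJ_2|)$, which is allowed by \eqref{E:avg}. With $g=\varphi'(D/N)w$, the outcome is
\begin{multline*}
c_p\iint\kappa V\Big\{\partial_xa_2\Big(\rho_1+\frac1N\Re(\bar v_1Dg+\bar gDv_1)\Big)-\frac2N\partial_xb_2\Re(\bar v_1g)\Big\}\\
+O(N\mu\cF+\delta E).
\end{multline*}
The remainders in \eqref{E:weights} contribute $O(\tau A^{p-1}\mu/R)=O(N\mu)$. What is left equals
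$$c_p\iint\kappa\omega^2V\Big\{\rho_1\rho_2+\frac1N\Re\big[\bar v_1v_2\,D(g\bar v_2)+\bar gv_2\,D(v_1\bar v_2)\big]\Big\}.$$
By H\"older's inequality and \eqref{E:avg}, the term in square brackets contributes $O(N^{-1}A^{(p-1)/2}E)=O(\delta E)$. The second integral of \eqref{E:action} is treated in the same way after translating by $h$, and its main term is $c_p\iint\kappa\omega^2V^h\rho_1\rho_2$. Because $\kappa\geq\lambda>0$, all the main terms are nonnegative, and
\begin{equation}\label{E:mor}
\iint\omega^2\big(|\partial_x(v_1\bar v_2)|^2+V\rho_1\rho_2\big)\lesssim N\mu\cF+\delta E.
\end{equation}

Finally take $h=0$. If $k_N$ is the kernel of $P_N$, Jensen's inequality gives
$$|v|^{p-1}\lesssim V+\int|k_N(s)|\,|V^s-V|\,ds.$$
By \eqref{E:avg}, $\iint\omega^2|v|^4|V^s-V|\lesssim|s|A^{(p-1)/2}E$. So $\iint\omega^2|v|^{p+3}$ also obeys the bound \eqref{E:mor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
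Ozawa and Tsutsumi \cite{OT} proved that
$$\||D|^{1/2}(U(t)f\,\overline{U(t)g})\|_{L^2(\R\times\R)}\lesssim\|f\|_{L^2}\|g\|_{L^2}.$$
Together with transference, Bernstein's inequality and the $L^6_{t,x}$ bound in \eqref{E:loc}, this gives $\cM_N(\R)\lesssim TN$ for $N\geq1$. Thus $C_*=1+\sup_{N\geq\Lambda}N^{-1}\cM_N(\R)$ is finite.

For $N\geq\Lambda$, apply Lemma \ref{L:step}(2) with $\Omega=\Omega'=\R$, $A_L=CL^{1/2}$, $E_L=C_*L$ and $\mu=M^2$. As $p<5$, we have $\delta=o(1)$ and $\cF\leq1+o(1)C_*$ as $T\to\infty$, uniformly in $N$. Hence $C_*\lesssim1+o(1)C_*$, and so $C_*\lesssim1$. For $N<\Lambda$, use $w_N=P_Nw_\Lambda$ and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
With large constants $C_1,C_2$, set
$$(A_L,E_L)=\begin{cases}(C_1L^{1/2},\ C_2L)&\text{if }L\geq\Lambda,\\
(C_1\min(\Lambda^{-4/\beta},\Lambda^{1/2}L),\ C_2\Lambda L^2)&\text{if }L<\Lambda.\end{cases}$$
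For $L\geq N_*$ we construct sets $\Omega_L\subset\Omega_{2L}$ on which \eqref{E:H} holds at frequency $L$. By hypothesis, $|w_L|\lesssim\Lambda^{-4/\beta}$ everywhere if $L<\Lambda$. So, by Theorem \ref{T:high}, we can take $\Omega_L=\R$ for $L\geq1$.

Let $N_*\leq N<1$, suppose that $\Omega_L$ is constructed for all $L\geq2N$, and put $\Omega=\Omega_{2N}$. With constants depending on $C_1$ and $C_2$,
$$\cF-1\lesssim(\Lambda^{-3}+\Lambda^{\beta/2-1})\log^3T,\qquad\delta=\cL^2A^{\beta/2}\frac AN\lesssim\Lambda^{-3/2}\log^2T.$$
For large $T$, therefore, $\cF\leq2$ and $C_2\delta\leq1$. Call $j$ bad if $jR\in\Omega[11]$ and $\sup_t\int\chi_j|w_N|^2>\Lambda N$. By Lemma \ref{L:step}(1) there are $O((\Lambda N)^{-1})$ bad indices. Define
$$\Omega_N=\Omega[20]\setminus\bigcup_{j\text{ bad}}[(j-6)R,(j+6)R].$$
Lemma \ref{L:step}(2) applies with $\Omega'=\Omega_N$ and $\mu=12\Lambda N$. It gives $|w_N|\leq C\Lambda^{1/2}N$ on $I\times\Omega_N$ and $\cM_N(\Omega_N)\leq C\Lambda N^2$, with $C$ independent of $C_1$ and $C_2$. This closes the induction.

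An interval removed at frequency $N$ has radius $6N\tau$. Later steps increase its radius by at most $20\tau(\frac N2+\frac N4+\cdots)=20N\tau$. So $\R\setminus\Omega_{N_*}$ is covered by $O((\Lambda N)^{-1})$ intervals of radius $26N\tau$ for each of the $O(\log T)$ values of $N$. These intervals form the required family.
\end{proof}

\section{Weak time-decay bounds}\label{S:weak}

This section supplies the uniform estimate on which the compactness argument depends. The brackets denote the $L^2_x$ pairing.

\begin{theorem}[Weak time-decay bound]\label{T:weak}
In each case of Theorem \ref{T:main} there is $c>0$ with the following property. If $\hat\psi\in C_c^\infty$ and $u$ solves \eqref{E:eq} with $\|u\|_{L^2}\leq M$, then
$$|\la U(-t)u(t)-U(-s)u(s),\psi\ra|\leq C(M,\psi)\,s^{-c},\qquad1\leq s\leq t.$$
\end{theorem}

By dyadic summation it suffices to treat $s=T\leq t\leq2T$ with $T$ large. As in Tsutsumi--Yajima \cite{TY}, we use the pseudoconformal transformation
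\begin{equation}\label{E:pc}
u(t,x)=(T/t)^{n/2}e^{i|x|^2/4t}\,w(-T^2/t,\,Tx/t).
\end{equation}
Then $w$ solves \eqref{E:w} on $[-T,-T/2]$ with coefficient $\kappa=\lambda(t/T)^{2-\alpha}$. The explicit formula for $U(t)$ gives
\begin{equation}\label{E:free}
\|U(t)\psi-(2it)^{-n/2}e^{i|x|^2/4t}\hat\psi(x/2t)\|_{L^2}\lesssim t^{-1}.
\end{equation}
Put $g_T(y)=\overline{\hat\psi(y/2T)}$. It follows that, for a constant $c_n$,
$$\la u(t),U(t)\psi\ra=c_nT^{-n/2}\int w(-T^2/t)\,g_T+O(T^{-1}).$$
So it is enough to prove, for solutions of \eqref{E:w} on an interval $[t_1,t_2]$ of length at most $T$, that
\begin{equation}\label{E:goal}
\Big|\int(w(t_2)-w(t_1))\,g_T\Big|\lesssim T^{n/2-c}.
\end{equation}
Let $\zeta(x)$ be a smooth cutoff and $G=(1-\zeta)g_T$. By the mass bound and the equation, the left side of \eqref{E:goal} is at most a constant times
\begin{equation}\label{E:cut}
\|\zeta g_T\|_{L^2}+T\|\Delta G\|_{L^2}+\Big|\int_{t_1}^{t_2}\!\!\int\kappa F(w)G\Big|.
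\end{equation}
We will choose $\zeta$ in terms of $w$. In 2-d we first need some regularity of the potential.

\begin{lemma}\label{L:V}
Let $n=2$ and $V=V[w]$. There are $r\in(1,2)$ and $\theta\in(0,1]$ such that, for $|J|\leq1$ and $h\in\R^2$,
$$\|V\|_{L^1_JL^r_x}\lesssim1,\qquad\|(V^h-V)w^h\|_{L^1_J(L^1_x\cap L^2_x)}\lesssim|h|^\theta.$$
\end{lemma}

\begin{proof}
For NLS, the first bound follows from \eqref{E:loc} with $r=2/(p-1)$. For the second we use Tao's bilinear restriction theorem \cite{T}. After scaling and a Galilean transformation, it states that for $q>5/3$,
$$\|U(t)f\cdot U(t)g\|_{L^q(\R\times\R^2)}\lesssim N^{2-4/q}\|f\|_{L^2}\|g\|_{L^2}$$
whenever $f,g$ have spectra in two grid squares of side $N/8$ whose distance lies in $[N/8,2N]$. Take $q=16/9$ and split $w$ in frequency along this grid. Only such pairs of squares contribute to $(P_N-P_{N/2})|w|^2$, and each square has $O(1)$ partners. By Cauchy--Schwarz and transference,
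$$\|(P_N-P_{N/2})|w|^2\|_{L^{16/9}(J\times\R^2)}\lesssim N^{-1/4}.$$
Summing in $N$ gives $\||w^h|^2-|w|^2\|_{L^{16/9}}\lesssim|h|^{1/4}$. Thus $d_h=||w^h|-|w||$ satisfies $\|d_h\|_{L^{32/9}(J\times\R^2)}\lesssim|h|^{1/8}$. For small $\epsilon>0$,
$$|(V^h-V)w^h|\lesssim d_h^\epsilon\,(|w|+|w^h|)^{p-\epsilon}.$$
For $m=1,2$, H\"older's inequality bounds the $L^1_JL^m_x$ norm of this by $C|h|^{\epsilon/8}\|w\|_{L^{q_1}_JL^{r_1}_x}^{p-\epsilon}$, where $(q_1,r_1)\to(p,mp)$ as $\epsilon\to0$. Since $2<p<3$, for small $\epsilon$ we have $2<r_1<\infty$ and $\frac1{q_1}+\frac1{r_1}>\frac12$. So \eqref{E:loc} applies.

For Hartree, write $|x|^{-\gamma}=k_1+k_2$ with $k_1=\varphi|x|^{-\gamma}$, and fix $1<s<2/\gamma<r<2$. Then $k_1\in L^1$ and $k_2\in L^r$, and for some $\theta>0$,
$$\|k_1^h-k_1\|_{L^1\cap L^s}+\|k_2^h-k_2\|_{L^2\cap L^\infty}\lesssim|h|^\theta.$$
Young's inequality gives $\|V\|_{L^r}\lesssim\|w\|_{L^2\cap L^{2r}}^2$ and
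$$\|V^h-V\|_{L^2\cap L^\infty}\lesssim|h|^\theta\|w\|_{L^2\cap L^{2s'}}^2.$$
Both right sides are integrable over $J$ by \eqref{E:loc}, and $\|w^h\|_{L^2}\le M$.
\end{proof}

\begin{proof}[Proof of \eqref{E:goal} for $n=2$]
We have $P_NF(w)=Vw_N+e_N$, where $e_N=\int k_N(h)(V^h-V)w^h\,dh$ and $k_N$ is the kernel of $P_N$. By Lemma \ref{L:V},
\begin{equation}\label{E:eN}
\|e_N\|_{L^1([t_1,t_2];L^1\cap L^2)}\lesssim TN^{-\theta}.
\end{equation}
Take $R=T^{1/2}$ and $N\sim T^{1/4}$, and let $m_j=\int\chi_j|w_N|^2$. Since $V$ is real,
$$m_j'=2\int\nabla\chi_j\cdot\Im(\bar w_N\nabla w_N)+2\kappa\int\chi_j\Im(\bar w_Ne_N).$$
Therefore
$$\sum_j\sup_tm_j\lesssim1+TN/R+TN^{-\theta}\lesssim T^{1-\theta/4}.$$
Call $j$ bad if $\sup_tm_j>T^{-\theta/8}$. There are $O(T^{1-\theta/8})$ bad indices. Choose $\zeta$ equal to $1$ within distance $5R$ of the bad points $jR$ and supported within distance $6R$ of them, with $|\nabla^k\zeta|\lesssim R^{-k}$. Its support has area $O(T^{2-\theta/8})$, so the first two terms of \eqref{E:cut} are $O(T^{1-\theta/16})$.

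If $x\in\supp G$, the mass of $w_N$ in the ball $B(x,R)$ is $O(T^{-\theta/8})$ at all times. Let $L\sim T^{\theta/32}$. Since $w_L=P_Lw_N$, Cauchy--Schwarz and the decay of $k_L$ give
$$|w_L|\lesssim LT^{-\theta/16}+T^{-1}\lesssim T^{-\theta/32}\qquad\text{on }[t_1,t_2]\times\supp G.$$
In the last term of \eqref{E:cut}, replacing $F(w)$ by $P_LF(w)$ costs $O(T\|G-P_LG\|_{L^2})=O(T\|\Delta G\|_{L^2})$. By Lemma \ref{L:V} and \eqref{E:eN},
\begin{align*}
\int_{t_1}^{t_2}\!\!\int|G|\,|P_LF(w)|&\lesssim T\sup_t\|w_L\|_{L^{r'}(\supp G)}+TL^{-\theta}\\
&\lesssim T^{1-(1-2/r')\theta/32}+T^{1-\theta^2/32}.
\end{align*}
As $r'>2$, this proves \eqref{E:goal}. The sign of $\kappa$ was not used.
\end{proof}

\begin{proof}[Proof of \eqref{E:goal} for $n=1$]
By \eqref{E:loc}, a time interval of length $\tau$ contributes $O(1+\tau)$ to the last term of \eqref{E:cut}. We may therefore assume that $t_2-t_1\geq T^{1/4}$, since otherwise $\zeta=0$ will do. Let $\eta$ and $\Lambda$ be as in \S\ref{S:Mor}. Exponents denoted by $C$ below depend only on $p$.

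Divide $[t_1,t_2]$ into intervals $J$ with $\frac12\leq|J|\leq1$. Call $J$ exceptional if $|w_\Lambda|>\Lambda^{-4/\beta}$ somewhere in $J\times\R$. By the equation, \eqref{E:loc} and Bernstein's inequality, $w_\Lambda$ is H\"older continuous on $J\times\R$ with exponent $1-1/q_0$ and constant $O(\Lambda^{5/2})$. Hence $\int_J\int|w_\Lambda|^{p+3}\gtrsim\Lambda^{-C}$ for each exceptional $J$. By Theorem \ref{T:high} there are $O(\Lambda^C)$ exceptional intervals, and their complement has $O(\Lambda^C)$ components. The exceptional intervals and the components shorter than $T^{1/4}$ contribute $O(\Lambda^CT^{1/4})$ to \eqref{E:cut}.

Put $R_*=\Lambda T^{1/2}$. For each remaining component $I$, of length $\tau$, let $N_*$ be the largest dyadic number not exceeding $\min(1,R_*/\tau)$. Then $N_*^2\tau\geq\Lambda$ and $N_*\tau\leq R_*$, and $N_*\tau\geq R_*/2$ unless $N_*=1$. Apply Theorem \ref{T:low} on each such $I$, and let $\mathcal B$ be the union of all the spatial intervals obtained. Each has length at least $R_*/2$. Since the lengths $\tau$ add up to at most $T$, their total length is $O(T\Lambda^{-1}\log T)$.

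Choose $\zeta$ equal to $1$ within distance $11R_*$ of $\mathcal B$ and supported within distance $12R_*$ of it, with $|\zeta^{(k)}|\lesssim_kR_*^{-k}$. Then
$$\|\zeta g_T\|_{L^2}+T\|G_{xx}\|_{L^2}\lesssim T^{1/2}\Lambda^{-1/2}\log T.$$

Fix one of the components $I$. As $N_*R_*\geq\Lambda$, we have $\|G-P_{N_*}G\|_{L^2}\lesssim T^{-10}$. So on $I$ we may replace $F(w)$ by
$$P_{N_*}F(w)=P_{N_*}F(w_{64N_*})+\sum_{L\geq64N_*}P_{N_*}F_L.$$
Let $\vartheta=\beta/(p+1)\in(0,\frac13)$. Interpolating Theorem \ref{T:high} with the mass bound gives
$$\int_I\int_\R|w_L|^{2+k\beta}\lesssim\tau^{1-k\vartheta}\max(L,\Lambda)^{k\vartheta},\qquad k=1,2.$$
For the first term we use this with $k=1$, together with the bound $|w_{64N_*}|\lesssim\Lambda^{1/2}N_*$ off $\mathcal B$. For the others we use it with $k=2$, together with \eqref{E:hf2} for $N=N_*$ and $a=\kappa G$. There, by Theorems \ref{T:high} and \ref{T:low}, we may take $E_L\sim\Lambda L^2$ for $L<\Lambda$ and $E_L\sim L$ for $L\geq\Lambda$. We obtain
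\begin{align*}
\Big|\int_I\int\kappa G\,P_{N_*}F(w)\Big|
&\lesssim\Lambda^{\frac12+\vartheta}N_*\tau^{1-\vartheta}+\tau^{\frac12-\vartheta}\Big(\Lambda^{\frac12+\vartheta}\log T+\sum_{L\geq\Lambda}L^{\vartheta-\frac12}\Big)\\
&\lesssim\Lambda^2T^{\frac12-\frac\vartheta4}.
\end{align*}
Summing over $I$, we bound \eqref{E:cut} by a constant times
$$T^{1/2}\Lambda^{-1/2}\log T+\Lambda^CT^{1/2-\vartheta/4}.$$
Taking $\eta$ small in terms of $p$ proves \eqref{E:goal}, and with it Theorem \ref{T:weak}.
\end{proof}

\section{Basic compactness and uniqueness}

To pass to limits we need the weak continuity of the $L^2$ flow. This is a standard fact, and we include the short proof.

\begin{lemma}[Weak continuity]\label{L:wc}
Let $u_k$ and $u$ solve \eqref{E:eq} in one of the cases of Theorem \ref{T:main}. If $u_k(0)\rightharpoonup u(0)$ weakly in $L^2$, then $u_k(t)\rightharpoonup u(t)$ for every $t$.
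\end{lemma}

\begin{proof}
Fix a bounded interval $I\ni0$. It suffices to show that every subsequence has a further subsequence with this property on $I$. By \eqref{E:loc}, the maps $t\mapsto U(-t)u_k(t)\in L^2$ are equicontinuous. Along a subsequence, then, $u_k(t)\rightharpoonup\tilde u(t)$ for all $t\in I$.

The local smoothing estimate \cite{CS} states that $\|\phi\,U(t)f\|_{L^2_IH^{1/2}_x}\lesssim\|f\|_{L^2}$ for $\phi\in C_c^\infty(\R^n)$. By transference, $\|(1-P_N)(\phi u_k)\|_{L^2_{t,x}}\lesssim N^{-1/2}$. Since $f\mapsto P_N(\phi f)$ is compact on $L^2$, we get $u_k\to\tilde u$ in $L^2_IL^2_{\rm loc}$. For Hartree this implies $V[u_k]\to V[\tilde u]$ in $L^1_IL^1_{\rm loc}$, because the kernel is locally integrable and vanishes at infinity.

In all cases $F(u_k)\to F(\tilde u)$ almost everywhere along a subsequence, and hence weakly in $L^{q_0}_IL^2_x$ by \eqref{E:loc}. So $\tilde u$ satisfies Duhamel's formula and lies in the Strichartz spaces. By uniqueness, $\tilde u=u$.
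\end{proof}

\begin{lemma}[Uniqueness for regular final states]\label{L:uniq}
In cases (2) and (3) of Theorem \ref{T:main}, if $\hat u_+\in C_c^\infty(\R^2)$, then $u_+\in\mathcal U$.
\end{lemma}

\begin{proof}
We first recall the usual construction of a decaying solution. The transformation \eqref{E:pc} with $T=1$ leads to
$$i\partial_sw+\Delta w=\lambda|s|^{\alpha-2}F(w),\qquad s<0,$$
and the coefficient is integrable near $s=0$. The map $F$ sends bounded subsets of $H^2(\R^2)$ to bounded subsets of $H^2$, and on such sets it is Lipschitz in the $L^2$ norm. For NLS this holds because $p>2$, and for Hartree because $|x|^{-\gamma}\in L^1+L^2$. The contraction principle gives a solution near $s=0$, bounded in $H^2$, with $w(0,y)=(2i)^{-1}\hat u_+(y/2)$. By \eqref{E:free}, it corresponds to a solution $\phi$ of \eqref{E:eq} that satisfies \eqref{E:conv} in $L^2$, with $\|\phi(t)\|_{L^\infty}\lesssim t^{-1}$ for large $t$.

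Let $u$ be any solution satisfying \eqref{E:conv} in $L^2$. Then $\|u\|_{L^2}=\|u_+\|_{L^2}$, and Theorem \ref{T:weak} with $\psi=u_+$ gives
$$\|U(-t)u(t)-u_+\|_{L^2}^2=2\Re\la u_+-U(-t)u(t),u_+\ra\lesssim t^{-c}.$$
The same holds for $\phi$. So, with $z=u-\phi$, we have $m(t):=\|z(t)\|_{L^2}^2\lesssim t^{-c}$. Moreover,
$$m'=2\lambda\Im\int(V[u]-V[\phi])\,\phi\bar z.$$
For NLS this yields $|m'|\lesssim t^{-\alpha}m+t^{-1}\|z\|_{L^p}^p$. For Hartree, the Hardy--Littlewood--Sobolev inequality yields
$$|m'|\lesssim\|\phi z\|_{L^{4/(4-\gamma)}}^2+\|V[z]\|_{L^2}\|\phi z\|_{L^2}\lesssim t^{-\alpha}m+t^{-1}\|z\|_{L^{4/(3-\gamma)}}^2m^{1/2}.$$
Integrate over $[j,j+1]$ and use \eqref{E:lip}. With $\epsilon=\frac{p-2}2$ for NLS and $\epsilon=\frac12$ for Hartree, we get, for large $j$,
$$m(j)\leq\big(1+Cj^{-\alpha}+Cj^{-1}m(j+1)^\epsilon\big)\,m(j+1).$$
Since $m(j)\lesssim j^{-c}$, the product of these factors converges. As $m(t)\to0$, it follows that $m(j)=0$, and so $u=\phi$.
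\end{proof}

\section{Nakanishi's argument}\label{S:Nak}

We now prove Theorems \ref{T:main} and \ref{T:wave} by the method of \cite{N}, which is also used in \cite{HT}. Suppose that $\phi_k\to u_+$ in $L^2$, that $T_k\in(0,\infty]$ tends to $\infty$, and that $u_k$ are solutions of \eqref{E:eq} with
\begin{equation}\label{E:approx}
U(-T_k)u_k(T_k)=\phi_k.
\end{equation}
If $T_k=\infty$, the left side is understood as a limit in $L^2$.

\medskip
\noindent\textbf{Assertion 1.} A subsequence of $u_k(0)$ converges in $L^2$ to a point $u(0)$ of $\mathcal W(u_+)$.

\begin{proof}
Pass to a subsequence with $u_k(0)\rightharpoonup u(0)$, and let $u$ be the corresponding solution. Then
$$\|u\|_{L^2}\leq\lim_k\|u_k\|_{L^2}=\|u_+\|_{L^2}.$$
Let $\hat\psi\in C_c^\infty$. Theorem \ref{T:weak} gives $|\la U(-t)u_k(t)-\phi_k,\psi\ra|\lesssim t^{-c}$ for $1\leq t<T_k$, uniformly in $k$. By Lemma \ref{L:wc},
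$$|\la U(-t)u(t)-u_+,\psi\ra|\lesssim t^{-c},\qquad t\geq1.$$
Hence $U(-t)u(t)\rightharpoonup u_+$, which forces $\|u_+\|_{L^2}\leq\|u\|_{L^2}$. The two norms are therefore equal, and both weak convergences are strong.
\end{proof}

\noindent\textbf{Assertion 2.} Suppose in addition that $\phi_k\to u_+$ in $H^1$ and that the $u_k$ are $H^1$ solutions, with \eqref{E:approx} holding in $H^1$. Then the same subsequence converges in $H^1$, and $u$ satisfies \eqref{E:conv} with $X=H^1$.

\begin{proof}
Let $r=p+1$ for NLS and $r=8/(4-\gamma)$ for Hartree. The functional $\mathcal P$ is continuous on $L^r$, and by the Gagliardo--Nirenberg inequality $|\mathcal P(f)|\leq C(\|f\|_{L^2})\|\nabla f\|_{L^2}^\alpha$. As $\alpha<2$, mass and energy control the $H^1$ norm for either sign of $\lambda$. We also use two elementary facts. A sequence that is bounded in $H^1$ and converges in $L^2$ converges in $L^r$. By the dispersive estimate and density, $U(t)f\to0$ in $L^r$ for every $f\in H^1$.

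These facts and \eqref{E:approx} give $\mathcal H(u_k)\to\frac12\|\nabla u_+\|_{L^2}^2$. So $u_k(0)$ is bounded in $H^1$, the limit $u$ is an $H^1$ solution, and $\mathcal P(u_k(0))\to\mathcal P(u(0))$. By weak lower semicontinuity,
$$\mathcal H(u)\leq\lim_k\mathcal H(u_k)=\tfrac12\|\nabla u_+\|_{L^2}^2.$$
Next, $u(t)-U(t)u_+$ is bounded in $H^1$ and tends to $0$ in $L^2$. Hence $\mathcal P(u(t))\to0$ and $U(-t)u(t)\rightharpoonup u_+$ in $H^1$. Therefore
$$\tfrac12\|\nabla u_+\|_{L^2}^2\leq\lim_{t\to\infty}\tfrac12\|\nabla u(t)\|_{L^2}^2=\mathcal H(u).$$
Equality must hold in both displays. Thus $u_k(0)\to u(0)$ and $U(-t)u(t)\to u_+$ strongly in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\phi_k=u_+$ and $T_k=k$, and solve the Cauchy problem \eqref{E:approx}. Assertion 1 gives the result for $X=L^2$, and Assertion 2 gives it for $X=H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wave}]
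We use the assertions with $T_k=\infty$. The choice $\phi_k=u_+$ shows that $\mathcal W(u_+)$ is compact. Applying Assertion 1 to two sequences shows that, for each $j\in\mathbb N$, the set
$$\{u_+:\operatorname{diam}_{L^2}\mathcal W(u_+)\geq1/j\}$$
is closed in $L^2$. So $\mathcal U$ is a $G_\delta$ subset of $L^2$, and $\mathcal U\cap H^1$ is a $G_\delta$ subset of $H^1$.

Suppose that $\phi_k\to u_+$ in $X$, with all of these in $\mathcal U\cap X$. By Theorem \ref{T:main}, the unique solution with final state $\phi_k$ lies in $X$ and satisfies \eqref{E:conv} in $X$. By the assertions, every subsequence of $\mathcal W(\phi_k)$ has a further subsequence converging in $X$ to $\mathcal W(u_+)$. This proves continuity. For $n=2$, density follows from Lemma \ref{L:uniq}.
\end{proof}

\end{document}
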